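\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\z}{\mathbb{Z}}
\DeclareMathOperator{\Aug}{Aug}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of the $FP_m$ criterion for wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartholdi, Cornulier and Kochloukova determined when a permutational wreath product $H\wr_X G$ has type $FP_m$, assuming that $H$ has infinite abelianization. We give a short proof of their theorem, based on one explicit resolution and one lemma about retracts.

The proof needs only $H\neq 1$. In particular, it also covers finite groups $H$.
\end{abstract}

\maketitle

\section{Introduction}

A module has type $FP_m$ if it admits a projective resolution whose terms of degree at most $m$ are finitely generated. A group has type $FP_m$ if its trivial module $\z$ does, and type $F_m$ if it has a classifying space with finite $m$-skeleton. We are concerned with these properties for the wreath product
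$$\Gamma=H\wr_X G=M\rtimes G,\qquad M=H^{(X)}=\bigoplus_{x\in X}H_x .$$
Here $X$ is a $G$-set, each $H_x$ is a copy of the group $H$, and $G$ permutes the copies.

Cornulier \cite{Cornulier} characterized the finitely presented groups of this form. Bartholdi, Cornulier and Kochloukova \cite[Theorem~A]{BCK} characterized those of type $FP_m$ when $H$ has infinite abelianization. Their proof has three parts. The case $H=\z$ is settled by a nested induction on the Koszul complex. Sufficiency in general comes from an infinite tensor product of free resolutions, with a signed action of $G$. Finally, a computation with the differential of that product shows that $H$ inherits type $FP_m$ from $\Gamma$; the cases $m\le 2$ are taken from earlier work.

Kropholler and Martino \cite{KM} extended the $F_m$ version to graph-wreath products, using polyhedral products. They also shortened the case $H=\z$: the Lyndon--Hochschild--Serre spectral sequence collapses, and the Bieri--Eckmann criterion applies to the resulting direct summands of the cohomology of $\Gamma$. Fournier-Facio, Kropholler, Lyman and Zaremsky \cite[Theorem~A.5]{FKLZ} then built on the theorem of \cite{BCK} to reach all infinite $H$, by means of quasi-retractions.

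We prove the following statements directly. They contain Theorems A and B of \cite{BCK}. Throughout, $m\ge 1$ is an integer.

\bigskip
{\bf Theorem A.} {\it Suppose that $H\neq 1$ and $X\neq\emptyset$. For $\Gamma=H\wr_X G$ these two conditions are equivalent:

1. $\Gamma$ has type $FP_m$;

2. both $G$ and $H$ have type $FP_m$ and, for each $1\le i\le m$, the diagonal action of $G$ on $X^i$ has finitely many orbits and all its stabilizers have type $FP_{m-i}$.}

\bigskip
{\bf Theorem B.} {\it Suppose that $H\neq 1$ and $X\neq\emptyset$. For $\Gamma=H\wr_X G$ these two conditions are equivalent:

1. $\Gamma$ has type $F_m$;

2. both $G$ and $H$ have type $F_m$ and, for each $1\le i\le m$, the diagonal action of $G$ on $X^i$ has finitely many orbits and all its stabilizers have type $FP_{m-i}$.}

\bigskip
Both implications of Theorem A are read off from one family of short exact sequences $0\to Q_{i+1}\to K_i\to Q_i\to 0$ with $Q_0=\z$. Sufficiency follows by descending induction on $i$, and necessity by ascending induction. There is no reduction to $H=\z$, no induction on $m$, no separate treatment of small $m$, and no spectral sequence. Apart from elementary homological algebra, the proof quotes only the Bieri--Eckmann criterion.

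The closest earlier argument is \cite[Section~4]{KM}. We take from it the idea of exhibiting $\Ext_{\z G}(\wedge^i\z X,-)$ as a direct summand and then applying that criterion. The new point is to use coefficients on which $M$ acts non-trivially. The splitting is then given by explicit maps, and no hypothesis on the homology of $H$ is needed. Our resolution is a form of the tensor product over $X$ of the two-term complexes $\Aug(\z H)\to\z H$. For $H=\z$ it is the Koszul complex used in \cite{BCK}; see also \cite{Cohen} for related resolutions of graph products. Lemma~\ref{retract} is a module analogue of the fact that type $FP_m$ passes to retracts \cite{Aberg} and to quasi-retracts \cite{Alonso}.

\bigskip
{\it Remark.} To our knowledge, necessity was not known in general for finite $H$ and $m\ge3$. Kropholler and Martino \cite[Section~2]{KM} suggested that, for some $H$ with finite abelianization, weaker conditions on the stabilizers might suffice. By Theorem A this does not happen for wreath products.

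\subsection*{Structure of the paper}
Section~\ref{prel} contains the retract lemma and some standard facts. Section~\ref{exterior} restates the condition on the action in terms of exterior powers. The resolution is constructed in Section~\ref{resolution}, and the two theorems are proved in Section~\ref{proofs}.

\section{\boldmath Preliminaries on modules of type $FP_n$}\label{prel}

In this section $\Gamma$ is an arbitrary group and $n\ge0$. A $\Gamma$-module is a left $\z\Gamma$-module, and $\otimes$ means $\otimes_\z$. We write $\Aug(\z\Gamma)$ for the augmentation ideal, and $\Ind_L^\Gamma V=\z\Gamma\otimes_{\z L}V$ for $L\le\Gamma$.

\medskip
{\bf The Bieri--Eckmann criterion} \cite[Theorem~1.3]{Bieri}. {\it A module $A$ over a ring $R$ has type $FP_n$ if and only if $\varinjlim\Ext_R^k(A,V_\alpha)=0$ for all $k\le n$ and all directed systems $(V_\alpha)$ of $R$-modules with $\varinjlim V_\alpha=0$.}

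\begin{lemma}\label{retract}
Let $L\le\Gamma$. Let $T$ be an exact functor from $L$-modules to $\Gamma$-modules that preserves direct limits, and let $\pi_V\colon TV\to V$ be $L$-linear and natural in $V$. Suppose that the identity map of an $L$-module $A$ factors as
$$A\xrightarrow{\ \sigma\ }Q\xrightarrow{\ \varphi\ }TA\xrightarrow{\ \pi_A\ }A,$$
where $Q$ is a $\Gamma$-module, $\sigma$ is $L$-linear and $\varphi$ is $\Gamma$-linear. If $Q$ has type $FP_n$ over $\Gamma$, then $A$ has type $FP_n$ over $L$.
\end{lemma}

\begin{proof}
View elements of $\Ext^k$ as classes of $k$-fold extensions (as homomorphisms if $k=0$), and write $\circ$ for the Yoneda product. Since $T$ and restriction to $L$ are exact, there are maps
$$\Ext^k_{\z L}(A,V)\longrightarrow\Ext^k_{\z\Gamma}(Q,TV)\longrightarrow\Ext^k_{\z L}(A,V),$$
natural in $V$, given by $\xi\mapsto T\xi\circ\varphi$ and $\eta\mapsto\pi_V\circ\eta\circ\sigma$. The maps $\pi$ form a morphism of extensions of $L$-modules from $T\xi$ to $\xi$, so $\pi_V\circ T\xi=\xi\circ\pi_A$. Hence the composite sends $\xi$ to $\xi\circ\pi_A\circ\varphi\circ\sigma=\xi$.

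Now let $\varinjlim V_\alpha=0$ and $k\le n$. Then $\varinjlim TV_\alpha=0$, so $\varinjlim\Ext^k_{\z\Gamma}(Q,TV_\alpha)=0$ by the criterion. Its retract $\varinjlim\Ext^k_{\z L}(A,V_\alpha)$ vanishes too, and the criterion applies to $A$.
\end{proof}

The facts in the next lemma are standard. We recall their short proofs.

\begin{lemma}\label{standard}
{\rm(a)} Let $0\to A'\to B\to A\to0$ be exact, with $B$ of type $FP_n$ and $n\ge1$. Then $A$ has type $FP_n$ if and only if $A'$ has type $FP_{n-1}$. In particular, $\Gamma$ has type $FP_n$ if and only if $\Aug(\z\Gamma)$ has type $FP_{n-1}$.

{\rm(b)} A sum $\bigoplus_j\Ind_{L_j}^\Gamma A_j$, with all $A_j\neq0$, has type $FP_n$ if and only if it has finitely many terms and each $A_j$ has type $FP_n$ over $L_j$.

{\rm(c)} If $L$ has finite index in $\Gamma$, then a $\Gamma$-module has type $FP_n$ over $\Gamma$ if and only if it has type $FP_n$ over $L$.

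{\rm(d)} If $A_j$ is $\z$-free and has type $FP_n$ over a group $L_j$ for $j=1,2$, then $A_1\otimes A_2$ has type $FP_n$ over $L_1\times L_2$.
\end{lemma}

\begin{proof}
(a) Apply the criterion to the long exact sequence of $\Ext$.

(b) An infinite sum of non-zero modules is not finitely generated, and $\Ext$ is additive. So it suffices to treat one term $\Ind_L^\Gamma A$. For ``if'', induce a resolution of $A$. For ``only if'', use Lemma~\ref{retract} with $T=\Ind_L^\Gamma$, $Q=TA$, $\varphi=\mathrm{id}$, $\sigma(a)=1\otimes a$, and $\pi_V$ the projection onto the summand $1\otimes V$.

(c) Finite generation over $\Gamma$ and over $L$ are equivalent. A free $\Gamma$-module of finite rank is also free of finite rank over $L$. Now induct on $n$, using (a) with $B$ such a module.

(d) By the K\"unneth formula, the tensor product of projective resolutions of $A_1$ and $A_2$ is a projective resolution of $A_1\otimes A_2$.
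\end{proof}

\section{Exterior powers of permutation modules}\label{exterior}

For a finite subset $S$ of the $G$-set $X$, let $G_S$ be its setwise stabilizer and $G_{(S)}$ its pointwise stabilizer, which has finite index in $G_S$. Let $\mathcal S_i$ be a set of representatives for the $G$-orbits of $i$-element subsets of $X$. For $0\le i\le m$ consider the condition
$$(C_i)\qquad \mathcal S_i\text{ is finite, and }G_{(S)}\text{ has type }FP_{m-i}\text{ for all }S\in\mathcal S_i.$$
Put $E_i=\wedge^i\z X$, so that $E_0=\z$. This $G$-module has a $\z$-basis $\{e_S:|S|=i\}$, where $e_S$ is the exterior product of the elements of $S$ in some chosen order. For $g\in G$ we have $ge_S=\pm e_{gS}$.

\begin{lemma}\label{translate}
{\rm(a)} Condition 2 of Theorem A holds if and only if $H$ has type $FP_m$ and $(C_0),\dots,(C_m)$ hold.

{\rm(b)} Condition $(C_i)$ holds if and only if $E_i$ has type $FP_{m-i}$ over $G$.
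\end{lemma}

\begin{proof}
(a) Condition $(C_0)$ says that $G$ has type $FP_m$. For $i\ge1$, send a tuple in $X^i$ to its set $S$ of entries. This is a finite-to-one $G$-map onto the family of subsets with $1\le|S|\le i$, and the stabilizer of the tuple is $G_{(S)}$. Since $FP_{m-|S|}$ implies $FP_{m-i}$, the claim follows.

(b) We have $E_i\cong\bigoplus_{S\in\mathcal S_i}\Ind_{G_S}^G\z e_S$, and $G_{(S)}$ fixes $e_S$. Apply Lemma~\ref{standard}(b) and (c).
\end{proof}

\section{A resolution for wreath products}\label{resolution}

From now on $\Gamma=H\wr_XG=M\rtimes G$, with $H\ne1$ and $X\neq\emptyset$. We make $\z M$ a $\Gamma$-module by $(fg)\cdot u=fgug^{-1}$, for $f,u\in M$ and $g\in G$. For $f\in M$, with components $f_x\in H_x$ and support $\supp f=\{x:f_x\neq1\}$, put
$$b_f=\prod_{x\in\supp f}(f_x-1)\in\z M .$$
Thus $b_1=1$. The $b_f$ form a $\z$-basis of $\z M$, because $\{1\}\cup\{h-1:h\ne1\}$ is a basis of $\z H$ and $\z[H^S]=\bigotimes_{x\in S}\z H_x$ for finite $S\subseteq X$. This basis has two properties.
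\begin{itemize}
\item[(P1)] $G$ permutes it: $g\cdot b_f=b_{gfg^{-1}}$, and $\supp(gfg^{-1})=g\supp f$.
\item[(P2)] For $u\in M$, the element $ub_f$ is a linear combination of elements $b_{f'}$ with $\supp f'\supseteq\supp f$.
\end{itemize}
The second holds because $\Aug(\z H_x)$, which is spanned by the elements $h-1$, is an ideal of $\z H_x$.

Let $\Gamma$ act on $E_i$ through its quotient $G$, and diagonally on $\z M\otimes E_i$. The usual simplicial boundary
$$\partial(x_1\wedge\dots\wedge x_i)=\sum_{j=1}^i(-1)^{j-1}x_1\wedge\dots\wedge\widehat{x_j}\wedge\dots\wedge x_i$$
is $G$-linear, so $d=1\otimes\partial$ makes $\z M\otimes E_*$ a complex of $\Gamma$-modules. Define
$$K_i=\operatorname{span}_\z\{\,b_f\otimes e_S:\ |S|=i,\ S\subseteq\supp f\,\}\ \subseteq\ \z M\otimes E_i .$$
By (P1) and (P2) this is a $\Gamma$-submodule, and clearly $dK_{i+1}\subseteq K_i$. Put
$$Q_i=K_i/dK_{i+1}.$$

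\begin{lemma}\label{exact}
The module $Q_0$ is the trivial $\Gamma$-module $\z$, and for every $i\ge0$ the map $d$ induces an exact sequence
\begin{equation}\label{ses}
0\to Q_{i+1}\to K_i\to Q_i\to0 .
\end{equation}
\end{lemma}

\begin{proof}
As a complex of abelian groups, $K_*$ is the direct sum over $f\in M$ of the complexes $b_f\otimes\wedge^*\z[\supp f]$. For $f=1$ this is $\z$, placed in degree $0$. For $f\ne1$ it is exact, since for any $x\in\supp f$ the map $\omega\mapsto x\wedge\omega$ is a contracting homotopy. Hence $K_*$ is exact in positive degrees, which gives \eqref{ses}. Moreover $dK_1$ is the span of the $b_f$ with $f\neq1$, so $Q_0=\z M/\Aug(\z M)=\z$.
\end{proof}

\begin{proposition}\label{up}
Let $0\le i\le m$. If $H$ has type $FP_m$ and $(C_i)$ holds, then $K_i$ has type $FP_{m-i}$ over $\Gamma$.
\end{proposition}

\begin{proof}
For $|S|=i$ let $A_S=\bigotimes_{x\in S}\Aug(\z H_x)\subseteq\z[H^S]$, with $A_\emptyset=\z$. This is the span of the $b_f$ with $\supp f=S$. The $b_f$ with $\supp f\supseteq S$ span $\z[H^{(X\setminus S)}]\otimes A_S$, so
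$$K_i=\bigoplus_{|S|=i}\ \bigoplus_{u\in H^{(X\setminus S)}}uA_S\otimes e_S .$$
The group $\Gamma$ permutes these summands. The orbits are represented by the summands $A_S\otimes e_S$ with $S\in\mathcal S_i$, whose stabilizers are the groups $H^S\rtimes G_S$. Therefore
$$K_i\cong\bigoplus_{S\in\mathcal S_i}\Ind_{H^S\rtimes G_S}^\Gamma(A_S\otimes e_S),$$
and the sum is finite by $(C_i)$.

Over the finite index subgroup $H^S\times G_{(S)}$ of $H^S\rtimes G_S$, the module $A_S\otimes e_S$ is the outer tensor product of the trivial $G_{(S)}$-module $\z$ and $i$ copies of the $H$-module $\Aug(\z H)$. The first factor has type $FP_{m-i}$ by $(C_i)$. The others occur only when $i\ge1$, and have type $FP_{m-1}$, hence $FP_{m-i}$. Now apply parts (d), (c) and (b) of Lemma~\ref{standard}, in this order.
\end{proof}

\section{\boldmath Type $FP_m$ for wreath products: proofs of Theorems A and B}\label{proofs}

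\subsection{Sufficiency in Theorem A}

Assume condition 2. By Lemma~\ref{translate}(a) and Proposition~\ref{up}, the module $K_i$ has type $FP_{m-i}$ for $0\le i\le m$. In particular the quotient $Q_m$ of $K_m$ is finitely generated, that is, of type $FP_0$. Applying Lemma~\ref{standard}(a) to \eqref{ses} for $i=m-1,\dots,0$ shows that each $Q_i$ has type $FP_{m-i}$. As $Q_0=\z$, the group $\Gamma$ has type $FP_m$. \qed

\subsection{Necessity in Theorem A}

We apply Lemma~\ref{retract} twice, first with $L=H$ and then with $L=G$.

\begin{proposition}\label{lamp}
If $\Gamma$ has type $FP_m$, then so does $H$.
\end{proposition}

\begin{proof}
Fix $x_0\in X$ and identify $H$ with the subgroup $H_{x_0}$ of $\Gamma$. For an $H$-module $V$ let $TV=\bigoplus_{x\in X}V$, where $M$ acts coordinatewise and $G$ permutes the coordinates. This functor is exact and preserves direct limits. The projection $\pi_V$ onto the coordinate $x_0$ is natural and $H$-linear.

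Let $A=\Aug(\z H)$ and $Q=\Aug(\z\Gamma)$, and let $\sigma\colon A\to Q$ be the inclusion. Define $\delta\colon\Gamma\to TA$ by $\delta(fg)=(f_x-1)_{x\in X}$, for $f\in M$ and $g\in G$. The identity $hh'-1=(h-1)+h(h'-1)$, applied in each coordinate, gives $\delta(\gamma\gamma')=\delta(\gamma)+\gamma\delta(\gamma')$. Hence $\varphi(\gamma-1)=\delta(\gamma)$ defines a $\Gamma$-linear map $\varphi\colon Q\to TA$. For $h\in H$ we have $\pi_A\varphi\sigma(h-1)=h-1$. Since $Q$ has type $FP_{m-1}$ over $\Gamma$, Lemma~\ref{retract} shows that $A$ has type $FP_{m-1}$ over $H$. So $H$ has type $FP_m$.
\end{proof}

\begin{proposition}\label{down}
Let $i,n\ge0$. If $Q_i$ has type $FP_n$ over $\Gamma$, then $E_i$ has type $FP_n$ over $G$.
\end{proposition}

\begin{proof}
Let $J\subseteq\z M$ be the span of the $b_f$ with $|\supp f|>i$. By (P1) and (P2) it is a $\Gamma$-submodule. The quotient $N=\z M/J$ is $\z$-free on the classes $\bar b_f$ with $|\supp f|\le i$, and $G$ permutes this basis. For a $G$-module $V$ put
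$$TV=N\otimes V,\qquad \pi_V(\bar b_f\otimes v)=v\quad(|\supp f|\le i),$$
where $\Gamma$ acts on $V$ through $G$ and diagonally on $N\otimes V$. Then $T$ is exact and preserves direct limits, and $\pi_V$ is natural and $G$-linear.

Each generator $b_f\otimes e_S$ of $K_{i+1}$ has $|\supp f|>i$, so $dK_{i+1}\subseteq J\otimes E_i$. The inclusion $K_i\subseteq\z M\otimes E_i$ therefore induces a $\Gamma$-linear map
$$\varphi\colon Q_i\to N\otimes E_i=TE_i .$$

Choose $h\in H$ with $h\neq1$. For $|S|=i$ let $h_S\in M$ have component $h$ at the points of $S$ and $1$ elsewhere. Define
$$\sigma\colon E_i\to Q_i,\qquad\sigma(e_S)=b_{h_S}\otimes e_S+dK_{i+1}.$$
This map is $G$-linear, because $g\cdot b_{h_S}=b_{h_{gS}}$. Finally
$$\pi_{E_i}\varphi\sigma(e_S)=\pi_{E_i}(\bar b_{h_S}\otimes e_S)=e_S,$$
so Lemma~\ref{retract} applies.
\end{proof}

\begin{proof}[Proof of necessity]
Let $\Gamma$ have type $FP_m$. Then $Q_0=\z$ has type $FP_m$, and so does the group $H$, by Proposition~\ref{lamp}.

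Suppose that $Q_i$ has type $FP_{m-i}$ for some $0\le i\le m$. Then $(C_i)$ holds by Proposition~\ref{down} and Lemma~\ref{translate}(b). Hence $K_i$ has type $FP_{m-i}$ by Proposition~\ref{up}. If $i<m$, then Lemma~\ref{standard}(a), applied to \eqref{ses}, shows that $Q_{i+1}$ has type $FP_{m-i-1}$.

By induction $(C_0),\dots,(C_m)$ all hold, and Lemma~\ref{translate}(a) gives condition 2. This completes the proof of Theorem A.
\end{proof}

\subsection{Proof of Theorem B}

This deduction is the same as in \cite{BCK}. Types $F_1$ and $FP_1$ both mean finite generation, so let $m\ge2$. A group then has type $F_m$ exactly when it is finitely presented and has type $FP_m$ \cite[Section~VIII.7]{Brown}. By Cornulier's theorem \cite{Cornulier}, for $H\ne1$ and $X\ne\emptyset$ the group $\Gamma$ is finitely presented if and only if $G$ and $H$ are finitely presented, the stabilizers of points of $X$ are finitely generated, and $G$ has finitely many orbits on $X^2$. The last two requirements follow from condition 2 of Theorem A, since $m\ge2$. Combining the two theorems gives Theorem B. \qed

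\end{document}
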